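\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\down}{\mathord{\downarrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\tin}{in}
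\DeclareMathOperator{\tout}{out}

\title{Distal cell decompositions for 1-semi-equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Chernikov and Starchenko by showing that every $(k,1)$-semi-equation has a distal cell decomposition in some expansion; our decomposition has the optimal exponent $k-1$. We also show that every such formula is, in some expansion, a disjunction of boundedly many $(2,1)$-semi-equations, so 1-semi-equational theories obey almost linear Zarankiewicz bounds and interpret no infinite field.
\end{abstract}

\maketitle

\section{Introduction}

Within NIP, there are two well-known reasons for a definable relation to have good combinatorial properties: distality and linearity.

\textit{Distality} was introduced by Simon \cite{simon}. By a theorem of Chernikov and Simon \cite{chersimon}, a structure is distal exactly when each formula $\phi(x;y)$ has a \textit{strong honest definition}, or equivalently a \textit{distal cell decomposition} \cite{cgs}. Over any finite set $B$ of parameters, such a decomposition covers space by cells, each defined from boundedly many elements of $B$ and each deciding $\phi(x;b)$ for all $b\in B$. It yields a cutting lemma and the strong Erd\H{o}s--Hajnal property \cite{cgs,regularity}, and its \textit{exponent} governs the bounds obtained. These conclusions mention only $\phi$, so it is enough for the decomposition to exist in an expansion. This is one motive for the search for distal expansions; see \cite{acgz,okura,tong}.

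For stable theories, \textit{linearity} means one-basedness, which Hrushovski and Pillay characterised in terms of weakly normal formulas \cite{hp}. Chernikov and Mennen \cite{cm} extended weak normality beyond stability. They call $\phi(x;y)$ a \textit{$(k,1)$-semi-equation} if, among any $k$ of its instances with a common point, one is contained in another. A Boolean combination of such formulas, for arbitrary $k$, is \textit{1-semi-equational}. This class contains the formulas of one-based stable theories and of ordered vector spaces.

Chernikov and Starchenko \cite{cs} study the extremal combinatorics of these formulas, and ask whether the second kind of good behaviour is an instance of the first.

\begin{question}[{\cite[Problem~6.2]{cs}}]\label{mainquestion}
Is it true that every 1-semi-equational formula has a distal cell decomposition in some expansion?
\end{question}

We show that it is, and determine the best possible exponent.

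\begin{maintheorem*}[Theorem \ref{final}]
Let $\phi(x;y)$ be a $(k,1)$-semi-equation in a structure $\M$. In some expansion of $\M$, the formula $\phi$ has a distal cell decomposition of exponent $k-1$ whose cells are pairwise disjoint and use at most $2(k-1)$ parameters. In particular, Question \ref{mainquestion} has a positive answer.
\end{maintheorem*}

The exponent cannot be lowered for any $k$ (Example \ref{examples}). The theorem also fails for the next class in the hierarchy of \cite{cm}, where the intersection of \textit{two} of the instances is required to lie in a third. Point--line incidence over $\overline{\mathbb{F}}_p$ is in that class and lacks the strong Erd\H{o}s--Hajnal property \cite[\S6]{regularity}, so it has no distal cell decomposition in any expansion.

Two extreme cases of Question \ref{mainquestion} are easy. If $k=2$, the instances are the nodes of a forest, and a suitable linear order makes them all convex. If $\phi$ is weakly normal, each point lies in boundedly many instances, and one can name these by functions. In general, Dilworth's theorem splits the instances through any one point into $k-1$ chains, but the splittings at different points are unrelated. Nor can one split the family of all instances into finitely many forests (Example \ref{examples}). Our second theorem says that this becomes possible if the instances themselves may be cut into pieces.

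\begin{theorem*}[Theorem \ref{laminar}]
In some expansion, every $(k,1)$-semi-equation is a disjunction of $2^{k-2}(k-1)!$ formulas, each of which is a $(2,1)$-semi-equation and a conjunction of two formulas whose instances are linearly ordered by inclusion.
\end{theorem*}

Up to expansion and Boolean combination, then, the parameter $k$ plays no role. For $k=2$, Chernikov and Mennen \cite{cm} used the work of Basit, Chernikov, Starchenko, Tao, and Tran \cite{bcstt} to obtain almost linear Zarankiewicz bounds and to rule out infinite fields. We obtain the same conclusions for all $k$ (Corollaries \ref{zarankiewicz} and \ref{nofield}).

Both theorems concern one formula at a time, as does Question \ref{mainquestion}. We do not claim that the expansions we construct are distal, or even NIP. We have also not optimised our constants, and leave the following open.

\begin{question}
Can the number of disjuncts in Theorem \ref{laminar} be bounded by a polynomial in $k$?
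\end{question}

\subsection*{Strategy of our proof and structure of the paper}

Our use of nearest parameters follows Tong's proof that Presburger arithmetic with a congruence-periodic sparse predicate is distal \cite{tong}. Tong builds strong honest definitions out of those of a simpler ordered structure, by induction on the number of terms in a sparse expansion of $x-b$. The leading term depends on both the point $x$ and the parameter $b$. However, once the parameter nearest to $x$ has been fixed, the leading term is one of a bounded list of simpler quantities \cite[Lemma~4.1]{tong}. It can then be subtracted, and the induction hypothesis handles the remainder \cite[Theorems~4.3 and~4.6]{tong}.

Our induction has a similar shape, with no group available. Section \ref{sectionprelim} collects definitions, and Section \ref{sectionreduction} replaces each point by an up-set of width less than $k$ in a finite partial order. We induct on this width. The part of the leading term is played by a chain that meets every maximum antichain of the up-set. The way this chain continues above a parameter $b$ depends on both the point and $b$. The central result of Section \ref{sectionmain}, Proposition \ref{strand}, is that the chains can be chosen so that the continuation comes from a bounded list depending on $b$ alone. The chains are then paths in one tree. In a linear ordering of that tree, the two parameters nearest to the point locate its chain well enough for us to delete it, which lowers the width by one. Section \ref{sectionlaminar} proves the second theorem by a separate induction of the same kind.

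Several smaller ideas are borrowed. Deleting a chain that meets all maximum antichains is the inductive step in Galvin's proof of Dilworth's theorem \cite{galvin}, and taking coordinatewise minima of antichains goes back to Dilworth \cite{dilworth60}. Retaining a bounded set of undominated partial solutions resembles the use of representative families in algorithms \cite{monien}. Our schemes are configuration spaces in the style of Clarkson and Shor \cite{clarksonshor}. The closest order-theoretic work we know concerns on-line chain partitions \cite{felsner,kierstead}, where chains must be chosen coherently along one increasing sequence of partial orders; we need coherence across all up-sets of small width at once.

\section{Preliminaries and basic facts}\label{sectionprelim}

We write $[n]:=\{1,\dots,n\}$. Apart from Dilworth's theorem and compactness, the proofs of our two theorems use no outside results.

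\subsection{Distal cell decompositions}

We use the definition from \cite{cgs}, in the form given in \cite[\S2]{anderson}.

\begin{defn}\label{dcd}
Let $\phi(x;y)$ be a formula in a structure $\M$. Suppose we are given finitely many pairs of formulas $\psi_j(x;y_1,\dots,y_{r_j})$ and $\theta_j(y;y_1,\dots,y_{r_j})$, where each $y_i$ has the sort of $y$. For a finite non-empty $B\subseteq M^y$, call a pair $(j,\bar b)$ \textit{active} for $B$ if $\bar b\in B^{r_j}$ and no $b\in B$ satisfies $\theta_j(b;\bar b)$. The \textit{cells over $B$} are the sets $\psi_j(M^x;\bar b)$ with $(j,\bar b)$ active.

These data form a \textit{distal cell decomposition} for $\phi$ if, for every such $B$, the cells over $B$ cover $M^x$ and, for every $b\in B$, the truth value of $\phi(x;b)$ is constant on each cell. The decomposition has \textit{exponent $d$} if $O(\abs{B}^d)$ pairs are active for $B$, and it \textit{uses at most $r$ parameters} if $r_j\leq r$ for all $j$.
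\end{defn}

Counting active pairs rather than distinct cells only strengthens our upper bounds. Forgetting the $\theta_j$ leaves a system of strong honest definitions for $\phi$ in the sense of \cite{tong}.

\begin{lemma}\label{boolean}
If $\phi(x;y)$ and $\phi'(x;y)$ have distal cell decompositions of exponents $d$ and $d'$, then any Boolean combination of them has one of exponent $d+d'$.
\end{lemma}

\begin{proof}
Use the formulas $\psi_j\wedge\psi'_{j'}$ and $\theta_j\vee\theta'_{j'}$, on disjoint lists of parameter variables. An active pair for the new data amounts to an active pair for each of the given decompositions.
\end{proof}

\subsection{Semi-equations}

Since we may expand freely, it is convenient to work with bare relations. The \textit{instances} of $E\subseteq X\times Y$ are the sets $E^b:=\{a\in X:E(a,b)\}$ for $b\in Y$.

\begin{defn}[\cite{cm}]
Let $k\geq 2$. A relation $E\subseteq X\times Y$ is a \textit{$(k,1)$-semi-equation} if, whenever $b_1,\dots,b_k\in Y$ and $E^{b_1}\cap\dots\cap E^{b_k}\neq\emptyset$, there are $i\neq j$ with $E^{b_i}\subseteq E^{b_j}$.

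A formula is a $(k,1)$-semi-equation if the relation it defines is one. A formula is \textit{1-semi-equational} if it is equivalent to a Boolean combination of $(k,1)$-semi-equations for some $k$, and a theory is \textit{1-semi-equational} if all its partitioned formulas are.
\end{defn}

If $E$ is a $(k,1)$-semi-equation, so is its restriction to $X_0\times Y_0$ for any $X_0\subseteq X$ and $Y_0\subseteq Y$. Call $E$ \textit{monotone} if its instances are linearly ordered by inclusion. A monotone relation is a $(2,1)$-semi-equation, and its complement is monotone.

\begin{example}\label{examples}
\begin{enumerate}[(i)]
\item In any infinite structure, $\phi(x_1,\dots,x_{k-1};y):=\bigvee_i x_i=y$ is a $(k,1)$-semi-equation. There are at least $\binom{\abs{B}}{k-1}$ different $\phi$-types over $B$, so no distal cell decomposition for $\phi$ has exponent below $k-1$. If $k\geq 3$, any two distinct instances meet and neither contains the other. Hence the instances cannot be split into finitely many families that each satisfy the $(2,1)$ condition.
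\item Fix $\ell\geq 2$. The intervals $[2^jm,2^j(m+\ell))\subseteq\Z$, for $j\in\N$ and $m\in\Z$, are the instances of an $(\ell+1,1)$-semi-equation. Indeed, those containing $a$ have $m=\lfloor a/2^j\rfloor-i$ with $0\leq i<\ell$, and for fixed $i$ they increase with $j$. This relation falls under neither of the easy cases in the introduction.
\end{enumerate}
\end{example}

\subsection{Partial orders and trees}

Let $P$ be a finite partial order. For $y\in P$ and $S\subseteq P$, put
\[U(y):=\{z\in P:z\geq y\},\qquad \down S:=\{z\in P:z\leq s\text{ for some }s\in S\}.\]
An \textit{up-set} is an upward closed subset of $P$, and a \textit{down-set} is a downward closed one. The \textit{width} of a subset is the largest size of an antichain in it. We write $\U_w(P)$ for the set of up-sets of $P$ of width at most $w$; thus $\U_0(P)=\{\emptyset\}$. The symbol $\infty$ denotes an extra element, greater than every element of $P$ and belonging to no set $\down S$. We put $U(\infty):=\emptyset$.

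Dilworth's theorem \cite{dilworth50} states that a finite partial order of width at most $w$ can be partitioned into $w$ chains. Here and below, chains in a partition may be empty.

The next lemma is how linear orders enter our constructions.

\begin{lemma}\label{euler}
Let $T$ be a finite tree with root $\rho$. There are positive integers $\tin(\mu)<\tout(\mu)$ for $\mu\in T\setminus\{\rho\}$, all distinct, with the following property. Setting $\tin(\rho):=0$, a node $\mu\neq\rho$ lies on the path from a node $\nu$ to $\rho$ if and only if
\[\tin(\mu)\leq\tin(\nu)<\tout(\mu).\]
\end{lemma}

\begin{proof}
Traverse $T$ depth first from $\rho$, and record the times at which each node is entered and finally left.
\end{proof}

\section{Reduction to finite partial orders}\label{sectionreduction}

In this section we turn the main theorem into a statement about finite partial orders, namely the hypothesis of Theorem \ref{sufficiency}. Throughout, $w=k-1$.

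\begin{lemma}\label{poset}
Let $X,Y$ be finite and let $E\subseteq X\times Y$ be a $(w+1,1)$-semi-equation. There is a partial order on $Y$ such that $V_a:=\{b\in Y:E(a,b)\}$ belongs to $\U_w(Y)$ for all $a\in X$.
\end{lemma}

\begin{proof}
Fix a linear order $\prec$ on $Y$. Put $b<b'$ if $E^b\subsetneq E^{b'}$, or if $E^b=E^{b'}$ and $b\prec b'$. Each $V_a$ is an up-set. Among any $w+1$ distinct elements of $V_a$, two have nested instances and so are comparable.
\end{proof}

\begin{defn}\label{scheme}
Let $P$ be a finite partial order, $w\geq 0$, and $\Lambda\geq 1$ an integer. Consider a finite set of \textit{configurations} $c$, each equipped with sets
\[\supp(c)\subseteq P,\qquad\conf(c)\subseteq P,\qquad\cell(c)\subseteq\U_w(P),\]
called its support, conflict set, and cell. Say that $c$ is \textit{active} for $B\subseteq P$ if $\supp(c)\subseteq B$ and $\conf(c)\cap B=\emptyset$. The configurations form a \textit{$(w,\Lambda)$-scheme} on $P$ if the following hold.
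\begin{enumerate}
\item[(C1)] Every support has at most $2w$ elements. For each $B\subseteq P$, at most $(2\Lambda\abs{B}+1)^{2w}$ configurations have support contained in $B$.
\item[(C2)] If $b\in P\setminus\conf(c)$, then $b$ belongs to all members of $\cell(c)$ or to none.
\item[(C3)] For each $B\subseteq P$, at most $(2\Lambda\abs{B}+1)^w$ configurations are active, and each $V\in\U_w(P)$ lies in the cell of exactly one active configuration.
\end{enumerate}
\end{defn}

\begin{theorem}\label{sufficiency}
Let $w,\Lambda\geq 1$, and suppose that every finite partial order has a $(w,\Lambda)$-scheme. Let $\phi(x;y)$ be a $(w+1,1)$-semi-equation in $\M$. Then, in an expansion of $\M$ by finitely many relations, $\phi$ has a distal cell decomposition that uses at most $2w$ parameters and whose cells over each $B$ are pairwise disjoint and come from at most $(2\Lambda\abs{B}+1)^w$ active pairs.
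\end{theorem}

\begin{proof}
Let $X:=M^x$ and $Y:=M^y$, and let $E\subseteq X\times Y$ be the relation defined by $\phi$. Put $m:=(4\Lambda w+1)^{2w}$. For each $j=(r,t)$ with $0\leq r\leq 2w$ and $t\in[m]$, we seek relations $\psi_j\subseteq X\times Y^r$ and $\theta_j\subseteq Y\times Y^r$ with the following properties.
\begin{enumerate}[(a)]
\item If $\psi_j(a;\bar b)$, $\psi_j(a';\bar b)$, and $\neg\theta_j(b;\bar b)$ hold, then $E(a,b)\Leftrightarrow E(a',b)$.
\item For each finite non-empty $B\subseteq Y$, at most $(2\Lambda\abs{B}+1)^w$ pairs $(j,\bar b)$ are active.
\item For each such $B$ and each $a\in X$, exactly one active pair satisfies $\psi_j(a;\bar b)$.
\end{enumerate}
Adding these relations to $\M$ gives the required expansion.

Each instance of (a)--(c) constrains only finitely many truth values of the unknown relations. By propositional compactness, it suffices to find the relations after restricting $E$ to finite subsets of $X$ and $Y$. The restriction is again a $(w+1,1)$-semi-equation, so assume that $X$ and $Y$ are finite.

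Order $Y$ as in Lemma \ref{poset} and take a $(w,\Lambda)$-scheme on it. For each $S\subseteq Y$ of size $r\leq 2w$, fix one tuple $\bar b\in Y^r$ enumerating $S$. List the configurations with support exactly $S$ as $c_1,\dots,c_{m'}$; by (C1), $m'\leq m$. For $t\in[m']$, define
\[\psi_{(r,t)}(a;\bar b):\Leftrightarrow V_a\in\cell(c_t),\qquad\theta_{(r,t)}(b;\bar b):\Leftrightarrow b\in\conf(c_t).\]
For every pair $(j,\bar b)$ not treated in this way, let $\psi_j(x;\bar b)$ be always false and $\theta_j(y;\bar b)$ always true. Then (a) follows from (C2). For non-empty $B$, the active pairs correspond bijectively to the active configurations, so (b) and (c) follow from (C3).
\end{proof}

\section{Main construction}\label{sectionmain}

We now construct schemes by induction on $w$. Most of the work lies in finding the chain that is deleted at each step. Until the end of the proof of Proposition \ref{strand}, fix a finite partial order $P$ and $w\geq 1$. Put
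\[\Lambda_w:=(w2^w+1)^{w-1}.\]

Suppose an up-set containing $y$ is partitioned into $w$ chains. A chain that enters $U(y)$ never leaves it, so all that $U(y)$ sees of the outside is the list of points where the chains enter. The next definition records such a list.

\begin{defn}
Let $y\in P$. For $\beta=(b_1,\dots,b_w)\in(U(y)\cup\{\infty\})^w$ and $S\subseteq U(y)$, put
\[n_\beta(S):=\abs{\{i\in[w]:b_i\in\down S\}}.\]
Call $\beta$ a \textit{state} at $y$ if $b_1=y$ and $n_\beta(S)\geq\abs{S}$ for every antichain $S\subseteq U(y)$. A non-empty antichain $S\subseteq U(y)$ is \textit{tight} for $\beta$ if $n_\beta(S)=\abs{S}$. A state at $y$ is \textit{maximal} if it is maximal among the states at $y$ in the coordinatewise order.
\end{defn}

\begin{example}
Let $w=2$, and let $U(y)$ consist of a chain $y=z_1<\dots<z_n$ and two incomparable elements $u,u'>z_n$. The states at $y$ are the $n+2$ pairs $(y,b)$ with $b\in U(y)$. Only two of them are maximal, namely $(y,u)$ and $(y,u')$.
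\end{example}

The example is typical: the number of states is unbounded, but the number of maximal states is not. This is our counterpart of the bounded list in \cite[Lemma~4.1]{tong}.

\begin{lemma}\label{bounded}
There are at most $\Lambda_w$ maximal states at each $y\in P$.
\end{lemma}

\begin{proof}
Assume that there is a state at $y$. Then $U(y)$ has width at most $w$, so we may partition it into chains $D_1,\dots,D_w$.

For non-empty $\Sigma\subseteq[w]$, consider the antichains $\{s_i:i\in\Sigma\}$ with $s_i\in D_i$. Given two of them, $\{s_i\}$ and $\{s'_i\}$, the elements $m_i:=\min(s_i,s'_i)$ also form an antichain. Indeed, suppose $m_i\leq m_j$ with $i\neq j$, where without loss of generality $m_i=s_i$. Then $s_i\leq s_j$, a contradiction. So if there are any such antichains, there is a coordinatewise least one, which we call $S_\Sigma$.

Every non-empty antichain $S\subseteq U(y)$ satisfies $\abs{S}=\abs{S_\Sigma}$ and $\down S\supseteq\down S_\Sigma$ for some $\Sigma$. Hence a tuple $\beta$ with $b_1=y$ is a state if and only if $n_\beta(S_\Sigma)\geq\abs{\Sigma}$ whenever $S_\Sigma$ is defined.

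There are fewer than $2^w$ sets $\down S_\Sigma$, and each meets $D_i$ in an initial segment. Together they cut $D_i$ into at most $2^w$ pieces. Treating $\{\infty\}$ as one more piece, we have partitioned $U(y)\cup\{\infty\}$ into at most $w2^w+1$ chains. Whether a tuple with $b_1=y$ is a state depends only on the pieces containing its coordinates.

Suppose that two maximal states have their $i$th coordinates in the same piece for every $i$. Their coordinatewise maximum is then a state dominating both, so they are equal. As the first coordinate is fixed, there are at most $(w2^w+1)^{w-1}$ maximal states.
\end{proof}

The next two lemmas pass from states to chain partitions and back. Say that an antichain $S$ is \textit{full} for a partition into chains if every chain that meets $\down S$ also meets $S$.

\begin{lemma}\label{topartition}
Let $\beta$ be a state at $y$. There is a partition of $U(y)$ into chains $C_1,\dots,C_w$, with $y\in C_1$, for which every antichain that is tight for $\beta$ is full.
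\end{lemma}

\begin{proof}
Adjoin to $U(y)$ new minimal elements $e_1,\dots,e_w$, where $e_i<z$ if and only if $z\in U(b_i)$. An antichain in the resulting order consists of an antichain $S\subseteq U(y)$ and some elements $e_i$ with $b_i\notin\down S$. Its size is at most $\abs{S}+w-n_\beta(S)\leq w$.

By Dilworth's theorem, the resulting order is partitioned into $w$ chains, and each contains exactly one $e_i$. Removing the $e_i$ leaves a partition of $U(y)$ into chains $C_i\subseteq U(b_i)$. If $y\in C_i$ then $b_i=y=b_1$, so after exchanging $C_1$ and $C_i$ we may assume $y\in C_1$.

Let $S$ be tight, and let $J:=\{i:b_i\in\down S\}$, so $\abs{J}=\abs{S}$. Every chain $C_i$ that meets $\down S$ has $i\in J$. In particular, the elements of $S$ lie in $\abs{S}$ distinct chains indexed by $J$. Hence $S$ meets $C_i$ for all $i\in J$, and $S$ is full.
\end{proof}

\begin{lemma}\label{tostate}
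Let $V$ be an up-set partitioned into chains $C_1,\dots,C_w$, and let $v\in C_1$. There is a maximal state $\beta'$ at $v$ with the following property: if $S\subseteq V$ is a full antichain that meets $U(v)$, then $S\cap U(v)$ is tight for $\beta'$.
\end{lemma}

\begin{proof}
Let $b_i$ be the least element of $C_i\cap U(v)$, or $\infty$ if this set is empty. Then $b_1=v$. The elements of an antichain in $U(v)\subseteq V$ lie in distinct chains $C_i$, each above the corresponding $b_i$. So $\beta:=(b_1,\dots,b_w)$ is a state at $v$. Choose a maximal state $\beta'\geq\beta$.

Let $S$ be as in the statement and put $S':=S\cap U(v)$. Suppose $b_i\in\down S'$. By fullness, $C_i$ contains some $s\in S$. We cannot have $s<b_i$, since $s$ would then lie strictly below an element of $S$. Thus $s\geq b_i\geq v$, and so $s\in S'$. Different indices $i$ give different elements $s$, whence $n_\beta(S')\leq\abs{S'}$.

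Raising coordinates cannot increase the number of them in $\down S'$, and $\beta'$ is a state. Therefore
\[\abs{S'}\leq n_{\beta'}(S')\leq n_\beta(S')\leq\abs{S'}.\qedhere\]
\end{proof}

We can now choose the chains coherently. Given a rooted tree whose non-root nodes are labelled by elements of $P$, write $\Pi(\nu)$ for the set of labels on the path from $\nu$ to the root, including the label of $\nu$. For the root itself, this set is empty.

\begin{prop}\label{strand}
There is a finite rooted tree $T$, with non-root nodes labelled by elements of $P$, such that:
\begin{enumerate}[(i)]
\item each element of $P$ labels at most $\Lambda_w$ nodes;
\item for each $V\in\U_w(P)$ there is a node $\nu(V)$ such that $\Pi(\nu(V))\subseteq V$ and $V\setminus\Pi(\nu(V))$ has width at most $w-1$.
\end{enumerate}
\end{prop}

The idea is to move upwards one element at a time, replacing the current state by a maximal one after each move. The replacement forgets almost everything about the up-set in which we started. It may make more antichains tight, but it never frees us from meeting an antichain that was tight before.

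\begin{proof}[Proof of Proposition \ref{strand}]
The nodes of $T$ are a root $\rho$ and all pairs $(y,\beta)$ with $\beta$ a maximal state at $y$. The label of $(y,\beta)$ is $y$, so (i) is Lemma \ref{bounded}.

For each node $(y,\beta)$, fix a partition $C_1,\dots,C_w$ of $U(y)$ as in Lemma \ref{topartition}. If $C_1=\{y\}$, the parent of $(y,\beta)$ is $\rho$. Otherwise, let $v$ be the least element of $C_1\setminus\{y\}$. Apply Lemma \ref{tostate} to this partition and $v$ to obtain $\beta'$, and let the parent be $(v,\beta')$. Labels increase strictly from child to parent, so $T$ is a tree and $\Pi(y,\beta)\subseteq U(y)$.

We claim that $\Pi(y,\beta)$ meets every antichain $S$ that is tight for $\beta$. We induct on $\abs{U(y)}$. If $y\in S$ we are done, so suppose not. The antichain $S$ is full for the chosen partition, and $y\in C_1\cap\down S$, so $S$ meets $C_1\setminus\{y\}$. Hence the parent has the form $(v,\beta')$, and $S$ meets $U(v)$. By the choice of $\beta'$, the antichain $S\cap U(v)$ is tight for $\beta'$. By induction it meets $\Pi(v,\beta')\subseteq\Pi(y,\beta)$, proving the claim.

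Now let $V\in\U_w(P)$. If $V$ has width less than $w$, take $\nu(V):=\rho$. Otherwise, partition $V$ into $w$ chains $C_1,\dots,C_w$, all necessarily non-empty, and let $v:=\min C_1$. Take $\nu(V):=(v,\beta')$, with $\beta'$ given by Lemma \ref{tostate}. Then $\Pi(\nu(V))\subseteq U(v)\subseteq V$.

An antichain $S\subseteq V$ of size $w$ meets every $C_i$, so it is full and meets $U(v)$. Thus $S\cap U(v)$ is tight for $\beta'$, and by the claim it meets $\Pi(\nu(V))$. So $V\setminus\Pi(\nu(V))$ has no antichain of size $w$.
\end{proof}

One difficulty remains. The chain $\Pi(\nu(V))$ is not determined by boundedly many elements of a given parameter set $B$, so we cannot simply delete it from $P$ and apply induction. Instead, we delete the chains of \textit{all} nodes that lie between the same two nearest parameters as $\nu(V)$. This larger set is determined by those two parameters, and each element of $B$ in it belongs to $V$.

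\begin{theorem}\label{schemes}
Let $w\geq 0$, and let $\Lambda\geq 1$ be an integer with $\Lambda\geq\Lambda_j$ for all $1\leq j\leq w$. Then every finite partial order $P$ has a $(w,\Lambda)$-scheme.
\end{theorem}

\begin{proof}
We induct on $w$, for all $P$ simultaneously. If $w=0$, take one configuration, with empty support, empty conflict set, and cell $\{\emptyset\}$.

Let $w\geq 1$. Take $T$ and $V\mapsto\nu(V)$ from Proposition \ref{strand}, and apply Lemma \ref{euler} to $T$. The \textit{marks} of $b\in P$ are the numbers $\tin(\mu)$ and $\tout(\mu)$ for the nodes $\mu$ labelled $b$. Each element has at most $2\Lambda$ marks, and each mark belongs to exactly one element.

A \textit{window} is a real interval $I=[e,e')$ with $e<e'$, where $e$ is $0$ or a mark, and $e'$ is a mark or $+\infty$. Let $\supp(I)$ be the set of the at most two elements having $e$ or $e'$ as a mark. Let $\conf(I)$ be the set of elements with a mark in the open interval $(e,e')$. Define activity for windows as for configurations.

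For $B\subseteq P$, at most $(2\Lambda\abs{B}+1)^2$ windows have support in $B$. The active windows are exactly the intervals into which the marks of elements of $B$ cut $[0,+\infty)$. They partition $[0,+\infty)$, and there are at most $2\Lambda\abs{B}+1$ of them.

For each window $I$, put
\[K_I:=\bigcup\{\Pi(\nu):\nu\in T,\ \tin(\nu)\in I\}.\]
We claim that
\begin{equation}\label{known}\tag{$\ast$}
\text{if $b\in K_I\setminus\conf(I)$, then $b\in\Pi(\nu)$ for every $\nu$ with $\tin(\nu)\in I$.}
\end{equation}
Indeed, by Lemma \ref{euler} there is a node $\mu$ labelled $b$ such that $[\tin(\mu),\tout(\mu))$ meets $I$. Neither endpoint of this interval lies in $(e,e')$, so it contains $I$. A second application of Lemma \ref{euler} gives (\ref{known}).

For each window $I$, use the induction hypothesis to fix a $(w-1,\Lambda)$-scheme on $P\setminus K_I$ with the induced order. Suppose $V\in\U_w(P)$ and $\tin(\nu(V))\in I$. Then $V\setminus K_I$ is an up-set of $P\setminus K_I$. Since $\Pi(\nu(V))\subseteq K_I$, it belongs to $\U_{w-1}(P\setminus K_I)$.

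Our configurations are the pairs $(I,c)$, where $I$ is a window and $c$ is a configuration of the scheme on $P\setminus K_I$. Define
\begin{align*}
\supp(I,c)&:=\supp(I)\cup\supp(c),\\
\conf(I,c)&:=\conf(I)\cup\conf(c),\\
\cell(I,c)&:=\{V\in\U_w(P):\tin(\nu(V))\in I\text{ and }V\setminus K_I\in\cell(c)\}.
\end{align*}

Condition (C1) follows from the count of windows and (C1) for $w-1$.

For (C2), let $b\notin\conf(I,c)$. If $b\in K_I$, then (\ref{known}) gives $b\in\Pi(\nu(V))\subseteq V$ for every $V\in\cell(I,c)$. If $b\notin K_I$, then $b\in V$ if and only if $b\in V\setminus K_I$, and (C2) for $c$ applies.

For (C3), observe that $(I,c)$ is active for $B$ if and only if $I$ is active for $B$ and $c$ is active for $B\setminus K_I$. So at most $(2\Lambda\abs{B}+1)(2\Lambda\abs{B}+1)^{w-1}$ configurations are active. Given $V\in\U_w(P)$, exactly one active window $I$ contains $\tin(\nu(V))$. For that window, exactly one $c$ that is active for $B\setminus K_I$ has $V\setminus K_I\in\cell(c)$.
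\end{proof}

\begin{theorem}\label{final}
Let $\phi(x;y)$ be a $(k,1)$-semi-equation in $\M$. In an expansion of $\M$ by finitely many relations, $\phi$ has a distal cell decomposition that uses at most $2(k-1)$ parameters and whose cells over each $B$ are pairwise disjoint and come from at most
\[(2\Lambda_{k-1}\abs{B}+1)^{k-1}\]
active pairs. Consequently, every 1-semi-equational formula has a distal cell decomposition in some expansion.
\end{theorem}

\begin{proof}
The sequence $(\Lambda_w)$ is increasing, so Theorems \ref{schemes} and \ref{sufficiency} apply with $w=k-1$ and $\Lambda=\Lambda_{k-1}$. The last assertion follows from Lemma \ref{boolean}.
\end{proof}

\begin{remark}
The cutting lemma \cite[Theorem~3.1]{cgs} states that, if $\phi$ has a distal cell decomposition of exponent $d$, then for finite $B$ and $1<r<\abs{B}$ there is a cover of $M^x$ by $O(r^d)$ sets, on each of which at most $\abs{B}/r$ of the formulas $\phi(x;b)$, $b\in B$, are non-constant. By Theorem \ref{final}, this applies to every $(k,1)$-semi-equation with $d=k-1$.
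\end{remark}

\section{Reduction to the case $k=2$}\label{sectionlaminar}

In Section \ref{sectionmain}, the tree used at each step depended on the windows chosen at earlier steps. We now cover every up-set by paths in trees that are fixed in advance, at the cost of using more than $w$ paths.

A \textit{successor map} on a finite partial order $P$ is a function $p\colon P\to P\cup\{\infty\}$ with $p(y)>y$ for all $y$. It makes $P\cup\{\infty\}$ a tree with root $\infty$. A \textit{$p$-path} is the set of elements of $P$ on the path from some node to the root; in particular, the empty set is a $p$-path. Put $W_w:=2^{w-1}w!$.

\begin{prop}\label{cover}
Let $P$ be a finite partial order and $w\geq 1$. There are successor maps $p_1,\dots,p_{W_w}$ on $P$ such that every $V\in\U_w(P)$ has the form $\Gamma_1\cup\dots\cup\Gamma_{W_w}$, where each $\Gamma_i$ is a $p_i$-path.
\end{prop}

We shall cut $P$ into layers, inside which the induction hypothesis applies. Any element of $V$ determines the part of $V$ that lies two or more layers above it. This lets us join the paths in alternate layers without knowing $V$.

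\begin{proof}[Proof of Proposition \ref{cover}]
The elements $y$ for which $U(y)$ has width at most $w$ form an up-set containing every $V\in\U_w(P)$. We may discard all other elements, sending them to $\infty$ under every map. So assume $U(y)\in\U_w(P)$ for all $y\in P$.

We induct on $w$. If $w=1$, let $p_1(y)$ be the least element of the chain $U(y)\setminus\{y\}$, or $\infty$ if that chain is empty.

Let $w\geq 2$. Define $P_0:=P$ and
\[P_{h+1}:=\{y\in P_h:U(y)\cap P_h\text{ has width }w\},\qquad L_h:=P_h\setminus P_{h+1}.\]
By induction on $h$, each $P_h$ is a down-set. No maximal element of $P_h$ lies in $P_{h+1}$, so the layers $L_h$ partition $P$. For $y\in L_h$, the set $U(y)\cap L_h$ has width at most $w-1$. We claim that
\begin{equation}\label{forget}\tag{$\ast\ast$}
\text{if $V\in\U_w(P)$, $y\in V\cap L_h$, and $0\leq h'\leq h-2$, then $V\cap L_{h'}=U(y)\cap L_{h'}$.}
\end{equation}
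One inclusion holds because $U(y)\subseteq V$. For the other, let $z\in V\cap L_{h'}$. As $y\in P_h$, there is an antichain $S\subseteq U(y)\cap P_{h-1}$ of size $w$. Since $V$ has width at most $w$, the element $z$ is comparable with some $s\in S$. But $P_{h-1}$ is a down-set that contains $s$ and not $z$. Hence $z>s\geq y$, as claimed.

By the induction hypothesis, each layer $L_h$ has successor maps $q_{h,i}$, for $i\in[W_{w-1}]$, that work for $\U_{w-1}(L_h)$. Any $Z\in\U_w(L_h)$ has at most $w$ minimal elements, so it is a union of $w$ members of $\U_{w-1}(L_h)$. For each such $Z$, we may therefore fix an expression
\[Z=\bigcup_{j\in[w]}\ \bigcup_{i\in[W_{w-1}]}\Gamma_{h,j,i}(Z),\]
where $\Gamma_{h,j,i}(Z)$ is a $q_{h,i}$-path.

Fix $\varepsilon\in\{0,1\}$, $j\in[w]$, and $i\in[W_{w-1}]$. For $V\in\U_w(P)$, put
\[\Gamma(V):=\bigcup_{h\equiv\varepsilon\ (\mathrm{mod}\ 2)}\Gamma_{h,j,i}(V\cap L_h).\]
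By (\ref{forget}), this is a chain, in which layers of smaller index come higher. Define a successor map $p$ on $P$ as follows. For $y\in L_h$, let $p(y):=q_{h,i}(y)$ if this is not $\infty$. Otherwise, let $p(y)$ be the least element of
\[\Gamma(U(y))\cap\bigcup_{h'\leq h-2}L_{h'},\]
or $\infty$ if this set is empty.

If $y\in\Gamma(V)$, then by (\ref{forget}) the displayed set is unchanged when $U(y)$ is replaced by $V$. So $p(y)$ is the element following $y$ in $\Gamma(V)$, or $\infty$ if there is none. Thus $\Gamma(V)$ is a $p$-path. As $(\varepsilon,j,i)$ runs through its $2wW_{w-1}=W_w$ values, the sets $\Gamma(V)$ have union $V$.
\end{proof}

\begin{theorem}\label{laminar}
Let $E\subseteq X\times Y$ be a $(k,1)$-semi-equation, and let $W:=2^{k-2}(k-1)!$. There are monotone relations $E'_i,E''_i\subseteq X\times Y$ for $i\in[W]$ such that each $E'_i\cap E''_i$ is a $(2,1)$-semi-equation and
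\[E=\bigcup_{i=1}^W(E'_i\cap E''_i).\]
\end{theorem}

\begin{proof}
Any failure of these requirements is witnessed by finitely many elements of $X$ and $Y$. By propositional compactness, we may assume that $X$ and $Y$ are finite.

Order $Y$ as in Lemma \ref{poset}, and apply Proposition \ref{cover} with $w=k-1$. For each $a\in X$, choose nodes $f_i(a)\in Y\cup\{\infty\}$ such that $V_a$ is the union over $i\in[W]$ of the $p_i$-paths starting at $f_i(a)$. Let $\tin_i$ and $\tout_i$ be given by Lemma \ref{euler} for the tree of $p_i$, and define
\[E'_i(a,b):\Leftrightarrow\tin_i(b)\leq\tin_i(f_i(a)),\qquad E''_i(a,b):\Leftrightarrow\tin_i(f_i(a))<\tout_i(b).\]
These relations are monotone. Their intersection says that $b$ lies on the $p_i$-path starting at $f_i(a)$, so the union of the intersections is $E$.

Finally, suppose $b$ and $b'$ lie on a common $p_i$-path, with $b\leq b'$. Then every $p_i$-path through $b$ passes through $b'$. Hence $E'_i\cap E''_i$ is a $(2,1)$-semi-equation.
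\end{proof}

Thus a relation is a Boolean combination of $(k,1)$-semi-equations for some $k$ if and only if it is a Boolean combination of monotone relations. Zarankiewicz bounds for the latter are due to \cite{bcstt}; we include the standard dyadic argument for completeness.

\begin{cor}\label{zarankiewicz}
Let $\phi(x;y)$ be 1-semi-equational. There is $t\in\N$ with the following property. Let $A\subseteq M^x$ and $B\subseteq M^y$ be finite, let $n:=\abs{A}+\abs{B}$, and let $s\geq 2$. If the bipartite graph defined by $\phi$ on $A\times B$ contains no $K_{s,s}$, then it has at most $sn\,(2\lceil\log_2(n+1)\rceil)^t$ edges.
\end{cor}

\begin{proof}
By Theorem \ref{laminar}, $\phi$ defines a Boolean combination of $t$ monotone relations, for some $t$. Put $\ell:=\lceil\log_2(n+1)\rceil$.

On $A\times B$, a monotone relation has the form $f(a)<g(b)$ with $f,g$ taking values in $\{0,\dots,n\}$. To see this, enumerate $A$ so that every instance is an initial segment. Write the values of $f$ and $g$ with $\ell$ binary digits. The relation is the union, over binary strings $\sigma$ of length less than $\ell$, of the boxes
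\[\{a:f(a)\text{ begins with }\sigma0\}\times\{b:g(b)\text{ begins with }\sigma1\},\]
and each vertex occurs in at most $\ell$ of them. The same applies to the complementary relation.

Passing to disjunctive normal form and intersecting boxes, we write the graph as a union of boxes $A_i\times B_i$ with each vertex occurring in at most $2^t\ell^t$ of them. Each box has a side of size less than $s$. So the number of edges is at most $\sum_i s(\abs{A_i}+\abs{B_i})\leq sn(2\ell)^t$.
\end{proof}

\begin{cor}\label{nofield}
No model of a 1-semi-equational theory interprets an infinite field.
\end{cor}

\begin{proof}
Every infinite field $K$ has finite subsets $S,T,T'$, with $\abs{S}$ arbitrarily large, such that
\[S\cdot S+T\subseteq T',\qquad\abs{T'}\leq 2\abs{T},\qquad 1\leq\abs{T}\leq\abs{S}^2.\]
In characteristic $0$, take $[m]$, $[m^2]$, and $[2m^2]$. If $K$ contains an element $\tau$ transcendental over $\mathbb{F}_p$, let $S$ consist of the polynomials in $\mathbb{F}_p[\tau]$ of degree less than $m$, and $T=T'$ of those of degree less than $2m$. If $K$ is algebraic over $\mathbb{F}_p$, let $S=T=T'$ be a large finite subfield.

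Consider the points of $S\times T'$ and the lines with slope in $S$ and intercept in $T$. Their incidence graph contains no $K_{2,2}$. It has $n\leq 3\abs{S}\abs{T}\leq 3\abs{S}^3$ vertices and $\abs{S}^2\abs{T}\geq(n/3)^{4/3}$ edges. If $K$ is interpretable, choose one representative for each point and each line, and append the parameters of the interpretation to those of the lines. All these graphs are then induced by a single formula, contradicting Corollary \ref{zarankiewicz} for large $\abs{S}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} A.~Anderson. Combinatorial bounds in distal structures. arXiv:2104.07769.

\bibitem{acgz} M.~Aschenbrenner, A.~Chernikov, A.~Gehret, and M.~Ziegler. Distality in valued fields and related structures. \textit{Trans. Amer. Math. Soc.}, 375(7):4641--4710, 2022.

\bibitem{bcstt} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao, and C.-M.~Tran. Zarankiewicz's problem for semilinear hypergraphs. \textit{Forum Math. Sigma}, 9:e59, 2021.

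\bibitem{cgs} A.~Chernikov, D.~Galvin, and S.~Starchenko. Cutting lemma and Zarankiewicz's problem in distal structures. \textit{Selecta Math. (N.S.)}, 26:25, 2020.

\bibitem{cm} A.~Chernikov and A.~Mennen. Semi-equational theories. arXiv:2204.13790.

\bibitem{chersimon} A.~Chernikov and P.~Simon. Externally definable sets and dependent pairs II. \textit{Trans. Amer. Math. Soc.}, 367(7):5217--5235, 2015.

\bibitem{regularity} A.~Chernikov and S.~Starchenko. Regularity lemma for distal structures. \textit{J. Eur. Math. Soc.}, 20(10):2437--2466, 2018.

\bibitem{cs} A.~Chernikov and S.~Starchenko. Combinatorics in one-based and related structures. arXiv:2606.08740.

\bibitem{clarksonshor} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \textit{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{dilworth50} R.~P.~Dilworth. A decomposition theorem for partially ordered sets. \textit{Ann. of Math. (2)}, 51:161--166, 1950.

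\bibitem{dilworth60} R.~P.~Dilworth. Some combinatorial problems on partially ordered sets. In \textit{Proc. Sympos. Appl. Math.}, volume~10, pages 85--90. Amer. Math. Soc., 1960.

\bibitem{felsner} S.~Felsner. On-line chain partitions of orders. \textit{Theoret. Comput. Sci.}, 175:283--292, 1997.

\bibitem{galvin} F.~Galvin. A proof of Dilworth's chain decomposition theorem. \textit{Amer. Math. Monthly}, 101:352--353, 1994.

\bibitem{hp} E.~Hrushovski and A.~Pillay. Weakly normal groups. In \textit{Logic Colloquium '85}, pages 233--244. North-Holland, 1987.

\bibitem{kierstead} H.~A.~Kierstead. An effective version of Dilworth's theorem. \textit{Trans. Amer. Math. Soc.}, 268:63--77, 1981.

\bibitem{monien} B.~Monien. How to find long paths efficiently. \textit{Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{okura} K.~Okura. Distality in ordered abelian groups. arXiv:2602.23256.

\bibitem{simon} P.~Simon. Distal and non-distal NIP theories. \textit{Ann. Pure Appl. Logic}, 164(3):294--318, 2013.

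\bibitem{tong} M.~Tong. Distal expansions of Presburger arithmetic by a sparse predicate. arXiv:2401.07998.

\end{thebibliography}

\end{document}
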